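\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{palatino}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Token Sliding on Chordal Graphs of Bounded Leafage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Put a token on each vertex of an independent set of a graph, and let the tokens slide along edges, one at a time, without ever becoming adjacent. The \emph{reachability} problem asks whether one given set can be turned into another. The \emph{connectivity} problem asks whether this holds for all pairs of independent sets of a given size. Bonamy and Bousquet solved both problems in polynomial time on interval graphs, that is, on chordal graphs of leafage at most two.

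We determine up to which leafage each of these results extends. (i) Connectivity can be decided in time $n^{O(\ell)}$ on all chordal graphs of leafage $\ell$. Under the Exponential Time Hypothesis, the exponent is optimal up to a constant factor. (ii) Reachability is PSPACE-complete already on split graphs of leafage three.
\end{abstract}

\section{Introduction}

A reconfiguration problem asks how the solutions of a combinatorial problem are linked by small modifications. Here the solutions are independent sets, and the modification is the token slide of Hearn and Demaine~\cite{HD}. Let $G$ be a graph on $n$ vertices. We call the elements of an independent set \emph{tokens}. A \emph{slide} replaces a token by one of its neighbors so that the set stays independent. Two sets are \emph{equivalent} if a sequence of slides joins them. The graph $TS_k(G)$ has the independent sets of size $k$ as vertices and the slides as edges.

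Reachability in $TS_k(G)$ is PSPACE-complete on planar graphs~\cite{HD} and polynomial on trees~\cite{Trees}. Bonamy and Bousquet~\cite{BB} gave polynomial algorithms for both reachability and connectivity on interval graphs, and proved that connectivity is co-NP-hard on split graphs. Bria\'nski et al.~\cite{BFHM} later bounded the length of the transformations in interval graphs, and Belmonte et al.~\cite{Split} proved that reachability is PSPACE-complete on split graphs.

Interval graphs and split graphs are both chordal, meaning that they are intersection graphs of subtrees of a tree. Bonamy and Bousquet asked whether bounding the degree of the clique-tree makes connectivity tractable. Adak, Nanoti and Tale~\cite{ANT} showed that it remains co-NP-hard. They then turned to the \emph{leafage}, the least number of leaves of a tree in which the graph can be represented. For this parameter they proved that connectivity is co-W[1]-hard and that reachability is W[1]-hard. These results do not settle either problem for any fixed leafage above two.

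\paragraph*{Our contribution.}
We settle both problems for every fixed leafage. For reachability, the theorem of~\cite{BB} cannot be extended by even one leaf, unless $\mathrm{P}=\mathrm{PSPACE}$.

\begin{theorem}\label{th:hard}
The problem below is PSPACE-complete.
\begin{quote}
\textsc{Reachability in Leafage Three}\\
\textbf{Input:} A split graph $G$ of leafage at most $3$, two independent sets $I,J$.\\
\textbf{Output:} YES if and only if $I$ and $J$ are equivalent.
\end{quote}
\end{theorem}

The proof, in Section~\ref{sec:split}, uses the three branches of the tree as stacks. These stacks can be read only in a restricted way, and the main work is to store many bits on them nevertheless.

For connectivity, in contrast, the theorem of~\cite{BB} extends to every fixed leafage.

\begin{theorem}\label{th:connec}
Given a chordal graph $G$ of leafage at most $\ell$ and an integer $k$, one can decide in time $n^{O(\ell)}$ whether $TS_k(G)$ is connected.
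\end{theorem}

We prove this in Section~\ref{sec:algo}. The reduction of~\cite{ANT} starts from \textsc{Multicolored Independent Set} and produces a leafage linear in the number of colors. By~\cite{CHKX}, a running time $g(\ell)\,n^{o(\ell)}$ would therefore contradict the Exponential Time Hypothesis.

So in leafage three one can efficiently decide whether all pairs are equivalent, although deciding it for one pair is PSPACE-complete. We do not know whether a gap remains in general.

\begin{question}
Is the connectivity problem PSPACE-complete on chordal graphs of unbounded leafage?
\end{question}

\section{Split graphs}\label{sec:split}

We first prove that a problem on stack machines is hard, and then reduce it to token sliding.

A \emph{machine} has a set $V$ of control states, $s$ registers each holding a letter of an alphabet $\Sigma$, and three stacks. Each stack holds a binary word of a fixed length $L$, read from the top. A \emph{rule} consists of a register $r$, a stack $i$, and two \emph{sides} $(v,\gamma,x)$ and $(v',\gamma',x')$, where $x,x'$ are binary words of the same length, at most $L$. The side $(v,\gamma,x)$ is \emph{active} if the control state is $v$ and register $r$ holds $\gamma$. If moreover $x$ is a prefix of stack $i$, the rule may replace $v,\gamma,x$ by $v',\gamma',x'$. Rules apply in both directions.

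A configuration is \emph{safe} if, for every active side $(v,\gamma,x)$, the first $|x|$ letters of the corresponding stack are lexicographically at least $x$. In other words, at a first mismatch the rule expects $0$ and the stack holds $1$. We consider the following promise problem.

\begin{quote}
\textsc{Safe Reachability}\\
\textbf{Input:} A machine, a source configuration from which only safe configurations are reachable, and a target configuration.\\
\textbf{Output:} YES if and only if the target is reachable from the source.
\end{quote}

The next lemma moves one bit of every register to the stacks.

\begin{lemma}\label{lem:halve}
Fix $c\geq 2^{120}$. An instance with $s$ registers and $|\Sigma|=c$ can be turned in polynomial time into an equivalent instance with $s$ registers over at most $c/2$ letters. The new instance has $(c+1)|V|$ control states, $O(s|V|)$ additional rules and $O(s)$ additional letters per stack.
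\end{lemma}

\begin{proof}
Let $M$ be least with $M^22^M\geq c$, so that $M\geq100$. Put $N=2^M$ and $\lambda=2NM$. A \emph{value} is a tuple $(a_1,a_2,b_1,b_2,d)$ of non-negative integers with
\[ d<M,\qquad a_1<N,\qquad a_1+a_2=N+2^d-1,\qquad b_1+b_2=M-1. \]
There are $NM^2$ values, so we may regard $\Sigma$ as a set of values. Put
\[ y_1=Ma_1+b_1,\qquad y_2=Ma_2+b_2,\qquad y_3=M-d. \]
These numbers are less than $\lambda$, and any two of them determine the value.

On top of each stack we add $s$ \emph{blocks} of length $\lambda$. The $r$-th block from the top belongs to register $r$. The block of a register on stack $i$, called its block $i$, is either \emph{blank} (all zeros) or has a single $1$, preceded by $y_i$ zeros. The register itself now holds only a \emph{role}, which gives partial information on its value. The new control state consists of an old one and a \emph{cache}, which is empty or holds a letter of $\Sigma$.

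Register $r$ changes its role by two kinds of rules on stack $i$. The \emph{test} $y_i\geq e$ has the word $0^{(r-1)\lambda+\max(e,0)}$ on both sides. The \emph{erasure of block $i$ at $e$} replaces $0^{(r-1)\lambda+e}1$ by $0^{(r-1)\lambda+e}0$. Both require block $i$ of all earlier registers to be blank.

\smallskip\noindent\emph{Roles and tests.}
Below, $\{i,i'\}=\{1,2\}$, $0\leq z,z'<2N$ and $0\leq b,t<M$. The pair $(z_1,z_2)$ satisfies $0\le z_1<N$ and $z_1+z_2=N+2^t-1$. Congruences are modulo $2^d$. Each role has a \emph{meaning}, which is a statement about the value:
\[
\begin{array}{l|l}
\text{role}&\text{meaning}\\\hline
A^i_{z,b}& z\equiv a_{i'},\ z\geq a_{i'},\ b\leq b_i\\
B^i_{z,b}& z\equiv a_i,\ b\leq b_i\\
C^i_{z,b}& z\equiv a_i,\ z\geq a_i,\ b\leq b_i\\
D^i_z& z=a_i\\
E^i_{z_1,z_2}& z_i=a_i,\ z_{i'}\leq a_{i'}
\end{array}
\]
In these roles no block is blank. They are linked by the following tests:
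\[
\begin{array}{l|l}
\text{roles exchanged}&\text{test}\\\hline
A^i_{z,b}\leftrightarrow B^i_{2N-1-z,b}& y_i\geq M(N-z)\\
B^i_{z,b}\leftrightarrow B^i_{z',b}\ \text{ if $2^t$ divides $z-z'$}& y_3\geq M-t\\
B^i_{z,b}\leftrightarrow C^i_{z,b}& y_{i'}\geq M(N-z)\\
C^i_{z,b}\leftrightarrow D^i_z& y_i\geq Mz+b\\
D^i_{z_i}\leftrightarrow E^i_{z_1,z_2}& y_{i'}\geq Mz_{i'}\\
E^1_{z_1,z_2}\leftrightarrow E^2_{z_1,z_2}& y_3\geq M-t
\end{array}
\]
From $A^i_{z,b}$ one may erase block $i'$ at $Mz+M-1-b$. From $E^1_{z_1,z_2}$ one may erase block $3$ at $M-t$. Each of these erasures leads to a role of its own, called a \emph{port}. The port reached by erasing block $j$ at $e$ has the meaning of the role it comes from, together with $y_j=e$. In it, exactly block $j$ is blank. All these rules exist for every control state and leave it unchanged.

\smallskip\noindent\emph{Loading.}
We add three roles $F_1,F_2,F_3$. For every $\gamma\in\Sigma$ and every old control state, we add three rules that keep this state:
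\begin{itemize}
\item from the port of $A^1_{a_2(\gamma),b_1(\gamma)}$ with empty cache to $F_1$ with cache $\gamma$, by the test $y_1\geq y_1(\gamma)$;
\item from $F_1$ to $F_2$, with cache $\gamma$, by erasing block $3$ at $y_3(\gamma)$;
\item from $F_2$ to $F_3$, with cache $\gamma$, by erasing block $1$ at $y_1(\gamma)$.
\end{itemize}
With cache $\gamma$, role $F_1$ means $y_2=y_2(\gamma)$ and $y_1\geq y_1(\gamma)$, while $F_2$ and $F_3$ mean that the value is $\gamma$. The blank blocks are $\{2\}$, $\{2,3\}$ and $\{1,2,3\}$ respectively.

Finally, every old rule is \emph{lifted}: each of its sides $(v,\gamma,x)$ becomes $((v,\gamma),F_3,0^{s\lambda}x)$. The number of roles is
\[ 19NM+4N+3\leq 20NM<\frac{40M}{(M-1)^2}\,c\leq \frac c2. \]

Call a new configuration \emph{legal} if the following two conditions hold. Every register has a value in $\Sigma$ that agrees with its blocks and with the meaning of its role. The number of registers in an $F$-role is $0$ if the cache is empty, and $1$ otherwise. The old control state, the values and the old parts of the stacks then form an old configuration, the \emph{image}.

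\begin{claim}\label{clm:sound}
Rules preserve legality. A lifted rule acts on the image as the old rule does, and the other rules fix the image. A legal configuration with a safe image is safe.
\end{claim}
\begin{proof}
We have $a_1+a_2\equiv-1$ and $N-a_{i'}=a_i-2^d+1$. Hence
\begin{equation}\label{eq:gap}
\text{if } z\equiv a_i,\text{ then}\quad z\geq a_i\iff a_{i'}\geq N-z\iff y_{i'}\geq M(N-z).
\end{equation}
This shows that the first and third tests preserve meanings in both directions. The test $y_3\geq M-t$ says that $d\leq t$, so the second test preserves $z$ modulo $2^d$. Given $z\geq a_i$, the fourth test says that $z=a_i$ and $b\leq b_i$. The fifth says that $z_{i'}\leq a_{i'}$. In an $E$-role we have $t\leq d$, so the sixth test forces $(z_1,z_2)=(a_1,a_2)$. Ports and $F_1$ are correct by definition. On reaching $F_2$, both $y_2$ and $y_3$ agree with $\gamma$, so the value is $\gamma$. In $F_3$ all three blocks are blank, so a lifted rule changes the value just by changing the cache.

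For safety, only the words containing a $1$ matter. Whenever an erasure of block $j$ at $e$ is active, this block is not blank and $y_j\leq e$. For $A^i_{z,b}$ this follows from $a_{i'}\leq z$ and $b_{i'}\leq M-1-b$. For $E^1_{z_1,z_2}$ it follows from $t\leq d$, for $F_1$ from $d(\gamma)\leq d$, and for $F_2$ there is equality. So the stack has a $1$ no later than the word does. For an active lifted side, either a block of its stack contains a $1$, or the comparison is the same as in the image.
\end{proof}

\begin{claim}\label{clm:complete}
Legal configurations with the same image are reachable from each other.
\end{claim}
\begin{proof}
Consider one register outside the $F$-roles, and ignore the earlier blocks for the moment. From a port, undo the erasure. From an $A$-role or a $C$-role, \eqref{eq:gap} lets us reach a $B$-role. The second test with $t=d$ then leads to $B^i_{a_i,b}$, and we continue to $C^i_{a_i,b}$ and $D^i_{a_i}$. An $E^i$-role also leads to $D^i_{a_i}$. From there we reach $E^1_{a_1,a_2}$. So all the roles with a true meaning, other than the $F$-roles, are connected. For each $j$ they include a port with block $j$ blank.

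By induction on $r$, if none of the first $r$ registers is in an $F$-role, then they can be brought to any such roles without changing anything else. Indeed, before each step of register $r$ on stack $j$, we bring the earlier registers to ports with block $j$ blank. The same preparation lets the register in an $F$-role, if there is one, undo its loading. The claim follows.
\end{proof}

Suppose an old rule on register $r$ and stack $i$ applies to an old configuration. Then its lift applies to a legal preimage in which $r$ has role $F_3$ and the other registers have block $i$ blank. By Claims~\ref{clm:sound} and~\ref{clm:complete}, any legal preimages of the source and of the target give the required instance.
\end{proof}

\begin{lemma}\label{lem:noreg}
\textsc{Safe Reachability} is PSPACE-hard for machines without registers.
\end{lemma}
\begin{proof}
Take a deterministic polynomial-space Turing machine with a binary tape and a unique accepting configuration, in which it halts. Keep its state and head position in the control, and its tape cells in $s$ registers, where $s$ is a power of two. Each transition gives a rule with empty words, so all configurations are safe. As in~\cite{LP}, determinism ensures that allowing reverse transitions does not affect acceptance.

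Enlarge the alphabet to $2^{240}$ letters. Apply Lemma~\ref{lem:halve} $120$ times, padding the alphabets to powers of two, so that $2^{120}$ letters remain. Then merge the registers in pairs, which replaces each rule by $2^{120}$ rules. We are back to $2^{240}$ letters, with half as many registers.

Such a round multiplies $|V|$ and the number of rules by constants, and adds $O(s|V|)$ rules and $O(s)$ letters per stack. After $\log_2s$ rounds the size is still polynomial and one register is left. We absorb it into the control.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hard}]
Membership in PSPACE is standard. Take an instance given by Lemma~\ref{lem:noreg}. We write sides as $(v,x)$ and configurations as $(v,w)$, where $w=(w_1,w_2,w_3)$. By prefixing a $0$ to all stacks and words, we may assume that no word is empty.

\smallskip\noindent\emph{A drawing of the machine.}
For a large integer $m$, consider the points $h\in\mathbb{N}^3$ with $h_1+h_2+h_3=m$, drawn at $(h_1,h_2)$. Two points are neighbors if one unit is transferred between two coordinates. The \emph{center} consists of the points whose coordinates are all at least $3L$.

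For a rule on stack $i$ with sides $(v,x)$ and $(v',x')$, draw two \emph{arms}, one per side. An arm is a straight path from the line $h_i=3L$ to the line $h_i=3(L-|x|)$, along which the other two coordinates exceed $3L$. It is vertical if $i=2$ and horizontal otherwise. Join the two arms by a \emph{bar} along the line $h_i=3(L-|x|)$. For each control state $v$, draw in the center a tree of horizontal and vertical paths, the \emph{net} of $v$, joining the first points of all arms with state $v$.

Nets may cross at right angles. With $m$ polynomially large, we can space out the drawing so that arms, bars and straight pieces of nets that do not touch are at distance at least $100$, except where a net approaches a bar along one of its own arms. We also keep the crossings at distance at least $100$ from each other and from the border of the center.

At a crossing $(a,b)$, reroute the horizontal path through $(a-20,b)$, $(a-20,b+20)$, $(a+20,b+20)$ and $(a+20,b)$. The points of this detour with $h_2>b$ form a \emph{bridge}. The new crossing point counts as two points, one in each net.

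\smallskip\noindent\emph{The graph.}
The independent side of $G$ consists of three \emph{legs}, each with \emph{positions} $1,\dots,m+L+1$. The first $4L$ positions of leg $i$ form $L$ \emph{fields} $\{4q+1,\dots,4q+4\}$. The fields stand for the letters of stack $i$, the highest field for the top letter. A \emph{layout} of $w$ is the set of all positions except one in each field. The missing position lies in the upper half of the field if the letter is $0$, and in the lower half if it is $1$.

The clique has a vertex $u$ for each point $h=h(u)$ of the drawing. It is adjacent to the positions greater than $u_i$ on leg $i$, where the thresholds $u_i$ are as follows.
\begin{itemize}
\item If $h_i\geq3L$ then $u_i=h_i+L$, except that $u_2=h_2+L+1$ on bridges.
\item On an arm with word $x$ on stack $i$, the values $h_i=3q,\,3q+1,\,3q+2$ give $u_i=4q,\,4q+1,\,4q+2$ if the letter of $x$ for the field $\{4q+1,\dots,4q+4\}$ is $0$. They give $u_i=4q,\,4q+2,\,4q+3$ if it is $1$. On the bar, $u_i=4(L-|x|)$.
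\end{itemize}
Make each leg a path and attach its highest position to a common node. Positions are represented by single nodes of this tree, and clique vertices by subtrees through the common node. So $G$ is a split graph of leafage at most $3$.

We use $m+1$ tokens. Let $D(u)$ be the set of positions not adjacent to $u$. An independent set meeting the clique is a pair $(u,X)$ with $X\subseteq D(u)$ and $|X|=m$. Consecutive such sets in a sequence of slides are related by a \emph{step} $(u,X)\to(u',X')$: at most one token of $X$ lies outside $D(u')$, and this token, if any, is replaced by a position of $D(u')\setminus D(u)$. Conversely, every step can be performed with at most two slides.

We say that $(u,X)$ \emph{represents} $(v,w)$ in the following cases, where $\hat X$ is a layout of $w$.
\begin{enumerate}
\item The vertex $u$ is on the net of $v$ but not on a bridge, and $X=\hat X\cap D(u)$.
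\item The vertex $u$ is on the arm of a side $(v,x)$ on stack $i$ or on its bar, $X=\hat X\cap D(u)$, and $x$ agrees with $w_i$ on all fields not contained in $D(u)$.
\item The vertex $u$ is on the bridge built at $(a,b)$, and $X$ agrees with $\hat X$ on all fields. Call the positions $b+L+1$ and $b+L+2$ of leg $2$ the \emph{keys}. If both keys are in $X$, then $v$ is the state of the net crossing the bridge. Otherwise $v$ is the state of the net containing the bridge.
\end{enumerate}
A set on a bar that represents a configuration also represents the one obtained by applying the rule of this bar.

\begin{claim}\label{clm:closed}
If $(u,X)$ represents a configuration reachable from the source, then so does every $(u',X')$ obtained from it by a step.
\end{claim}
\begin{proof}
On leg $i$, the set $X\subseteq\hat X$ has at least $h_i(u)-1$ elements, and $\hat X\cap D(u')$ has at most $h_i(u')+1$. Hence $h_i(u)-h_i(u')\leq3$ for all $i$. The coordinates have equal sums, so each of them differs by at most $6$.

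Suppose first that neither vertex is on a bridge. By the spacing, both lie on one net, or on the union of one net, one of its arms and the bar of that arm. Let $v$ be the state of this net. Then $(u,X)$ represents a reachable $(v,w)$, by the remark on bars if necessary.

If an arm with side $(v,x)$ on stack $i$ is involved, then $x$ agrees with $w_i$ on all fields not contained in $D(u')$. Otherwise, the first mismatch is in a field contained in $D(u)$ but not in $D(u')$. By safety, $x$ has $0$ and $w_i$ has $1$ there. So both upper positions of this field are in $X\setminus D(u')$, which is impossible.

It follows that $\hat X$ has exactly $h_j(u)$ elements in $D(u)$ and $h_j(u')$ elements in $D(u')$, on every leg $j$. As at most one token is lost, $h(u)$ and $h(u')$ are equal or neighbors. In the latter case, $D(u')\setminus D(u)$ is a single position of $\hat X$, or the half of a field containing its missing position. Thus $(u',X')$ represents $(v,w)$.

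Suppose now that one of the two vertices is on a bridge. Then the fields are untouched. The other vertex is on the same bridge, or on the net of the bridge with $h_2=b$, or on the crossing net with $h_2\geq b+14$. At a vertex of the last two kinds, counting forces all positions of its set $D$ outside the fields to be occupied. So no key is occupied at the second kind, and both are at the third. Each of $D(u),D(u')$ contains both keys or neither, so a step cannot change whether both keys are occupied. Hence $(u',X')$ represents the same configuration as $(u,X)$.
\end{proof}

Let $I$ and $J$ represent the source and the target as in case 1, using the layouts in which every missing position is the upper one of its half. If $I$ and $J$ are equivalent, then the target is reachable by Claim~\ref{clm:closed}.

Conversely, we simulate an application of a rule by walking along the net of $v$, down one arm, along the bar and up the other arm. Every step of this walk loses exactly one token, and we put it on the lowest position gained. On a bridge this leaves one key empty, which allows the step down at the far end. Layouts of the chosen form are preserved, so a reachable target yields a transformation from $I$ to $J$.
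\end{proof}

\section{Chordal graphs of bounded leafage}\label{sec:algo}

We now prove Theorem~\ref{th:connec}. By Theorem~\ref{th:hard}, we cannot expect to compute the components of $TS_k(G)$ in general. Instead we add new moves, called jumps, which do not change the answer to the connectivity problem. With jumps, every component splits into independent parts that come from a list of polynomial size, and this list can be computed.

\subsection{Basic facts on tokens in chordal graphs}

\paragraph*{Deleting tokens.}
Deleting some tokens from a sequence of slides leaves a sequence of slides. We use this throughout. Let $U(Z)$ be the union of the sets equivalent to $Z$. We have:
\begin{equation}\label{eq:two}
\parbox{0.85\textwidth}{A vertex $v\notin U(Z)$ with a neighbor in $U(Z)$ is adjacent to at least two tokens of every set equivalent to $Z$.}
\end{equation}
Indeed, the number of tokens adjacent to $v$ is sometimes positive, changes by at most one per slide, and is never $1$.

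The next lemma holds in every graph.

\begin{lemma}\label{lem:delete}
Let $Y$ be an independent set. If $p,q\in Y$ lie in the same component of the subgraph induced by $U(Y)$, then $Y-p$ and $Y-q$ are equivalent.
\end{lemma}
\begin{proof}
Take a sequence of slides $Y=Y_0,Y_1,\dots$ that visits all of $U(Y)$, and follow each token along it. For tokens $a,b$, write $a\approx b$ if $Y_t-a$ and $Y_t-b$ are equivalent. This is an equivalence relation, and it does not depend on $t$. It suffices to show that $a\approx b$ whenever $a$ at a time $s$ and $b$ at a time $t\geq s$ occupy equal or adjacent vertices.

Take a counterexample with $t-s$ minimum, so that $s<t$. Let $w$ be the vertex of $b$ at time $t$. Starting from $Y_s$, freeze all tokens $a'\approx a$, and play the slides of the others up to time $t-1$. By minimality these slides are valid. Let $Z$ be the resulting set.

By minimality again, $b$ arrives on $w$ exactly at time $t$. For the same reason, any frozen token on or adjacent to $w$ moves between $Y_s$ and $Y_{s+1}$, so $a$ is the only one. Hence $Z-a$ and $Z-b$ are both equivalent to $Z-a-b+w$. This gives $a\approx b$, a contradiction.
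\end{proof}

\paragraph*{Greedy independent set.}
Represent $G$ in a rooted tree $T$, and identify each vertex with its subtree. The elements of $T$ are called \emph{nodes}. Write $a\prec b$ if $a$ is a proper descendant of $b$, and let $\tp(v)$ be the node of $v$ closest to the root. A vertex $v$ is \emph{below} $w$ if $\tp(v)\prec\tp(w)$.

Rank the vertices so that $v$ precedes $w$ whenever $v$ is below $w$. For a subtree $R$, let $S_R$ be the independent set obtained greedily, in this order, from the vertices contained in $R$. This is the construction of Gavril~\cite{Gavril}.

\begin{lemma}\label{lem:greedy}
Let $X\not\subseteq S_R$ be an independent set inside $R$. Then a token of $X$ can slide, inside $R$, to a vertex of smaller rank.
\end{lemma}
\begin{proof}
Let $v$ be the first token outside $S_R$, and let $s\in S_R$ be an earlier vertex meeting it. The tokens before $v$ belong to $S_R-s$ and avoid $s$. Every vertex after $s$ that meets $s$ contains $\tp(s)$. So $v$ is the only token meeting $s$.
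\end{proof}

Thus every independent set is equivalent to a subset of $S_T$, which has size $\alpha(G)$. In particular $TS_{\alpha(G)}(G)$ is connected, and we may assume $1\leq k<\alpha(G)$.

Delete the vertices that belong to no independent set of size $k$. This takes polynomial time and does not increase the leafage. If $G$ is now disconnected, then so is $TS_k(G)$, since the tokens can be distributed among the components in different ways. Otherwise, compute a clique-tree $T$ with at most $\ell$ leaves~\cite{HS}, and root it at a leaf. It has at most $n$ nodes, and each of its edges is contained in a vertex of $G$.

A non-empty independent set $Z$ is \emph{stuck} if $U(Z)\neq V(G)$.

\begin{lemma}\label{lem:stuck}
If a set of size at most $k$ is stuck, then $TS_k(G)$ is disconnected.
\end{lemma}
\begin{proof}
Let $Z$ be such a set. As $G$ is connected, some vertex $v$ is as in~\eqref{eq:two}. Slide $Z$ into $S_T$ and extend it to $k$ tokens. From this set, no token ever reaches $v$. Yet $v$ belongs to an independent set of size $k$.
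\end{proof}

\subsection{Anchors and jumps}

A \emph{branch node} is a node of degree at least three. Deleting the branch nodes leaves vertical paths, the \emph{segments}. There are $O(\ell)$ branch nodes and segments. For a segment $e$, let $T_e$ consist of $e$ and its descendants, and let $G_e$ be induced by the vertices contained in $T_e$.

For a vertex $y$ contained in $e$, let $H_y$ be induced by the vertices contained in the part of $e$ strictly above $\tp(y)$. Write $y\leadsto p$ if $p\in H_y$ and no vertex in the component of $p$ in $H_y$ is below $p$.

An edge $\varepsilon$ of $T$ is \emph{blocked} for $Z$ if every vertex containing $\varepsilon$ meets at least two tokens of every set equivalent to $Z$. In that case the tokens on the two sides of $\varepsilon$ move independently, and $\varepsilon$ is also blocked for all independent supersets of $Z$.

An \emph{anchor} for a vertex $y$ contained in $e$ is an independent set $W$ of $G_e$ such that, in the graph $G_e$:
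\begin{itemize}
\item $y\in W$, and all other tokens are below $y$;
\item some edge of $e$ under $y$ is blocked for $W$;
\item every set equivalent to $W$ has a token $w$ with $\tp(w)\succeq\tp(y)$.
\end{itemize}
Let $f(y)$ be the least size of an anchor for $y$, or $\infty$ if there is none.

\begin{lemma}\label{lem:anchor}
Let $W$ be an anchor for $y$, and let $y\leadsto p$. Along any slides from $W+p$ in $G_e$, the token starting on $p$ stays above the others and in the component of $p$ in $H_y$. Consequently $f(p)\leq f(y)+1$.
\end{lemma}
\begin{proof}
The other tokens perform slides from $W$, so one of them, $w$, has $\tp(w)\succeq\tp(y)$. While our token is in $H_y$, no other token can pass it. To leave $H_y$, it would have to slide to a vertex containing $\tp(w)$, which is impossible. Hence $W+p$ is an anchor for $p$.
\end{proof}

Let $y\leadsto q$ and $y\leadsto p$ in a segment $e$, with $q$ below $p$. Let $j$ be an integer such that
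\begin{equation}\label{eq:jump}
f(y)\leq j-3\qquad\text{or}\qquad f(p)\geq j+2.
\end{equation}
These data define a \emph{jump}, whose \emph{support} is the part of $e$ strictly above $\tp(y)$. The jump moves a token from $p$ to $q$, or from $q$ to $p$. It applies if no other token meets the support and exactly $j-1$ tokens are below the moving token.

From now on we fix a segment $e^*$ and work in $G_{e^*}$. For the segment containing the root, this graph is $G$. A \emph{move} is a slide in $G_{e^*}$, or a jump in a segment strictly under $e^*$. The support of a slide from $p$ to $q$ is $p\cup q$.

\begin{lemma}\label{lem:jump}
Suppose a jump in $e$ joins two sets $Z,Z'$ that are not equivalent in $G_{e^*}$, and put $Y=Z\cup Z'$. Then there are an edge $\varepsilon$ of $e$ and a non-empty independent set $Y'$ with $|Y'|<|Z|$ such that $\varepsilon$ is blocked for both $Y$ and $Y'$, and these two sets have the same tokens on the root side of $\varepsilon$.
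\end{lemma}
\begin{proof}
The vertices $p$ and $q$ lie in different components of $H_y$, so $Y$ is independent. By Lemma~\ref{lem:delete}, they also lie in different components of the graph induced by $U(Y)$. Let $a$ be the highest node covered by the component of $q$, and let $\varepsilon$ join $a$ to its parent. This edge lies between $q$ and $p$, and it is blocked for $Y$ by~\eqref{eq:two}. Let $A$ be the set of the $j$ tokens of $Y$ under $\varepsilon$, and put $B=Y\setminus A$.

The tokens of $B-p$ avoid $T_e$. So slides from $A+p$ in $G_e$ are slides from $Y$, and $\varepsilon$ is blocked for $A+p$ in $G_e$. The token of $p$ stays above $\varepsilon$, and hence in its component of $H_y$. Thus $A+p$ is an anchor for $p$, and $f(p)\leq j+1$. By~\eqref{eq:jump}, $y$ has an anchor $W$ of size at most $j-3$. Put $Y'=(W+q)\cup B$, so that $|Y'|<|Z|$.

Consider slides from $Y'$ in which no token has yet contained $\varepsilon$. Let $A'$ and $B'$ be the current tokens under $\varepsilon$ and on its root side. By Lemma~\ref{lem:anchor}, $A'$ has a token with its top between $\tp(q)$ and $a$, and another with its top between $\tp(y)$ and $a$. Let $v$ contain $\varepsilon$. If $v$ meets $q$, it meets the first of these tokens. If $v$ meets $A-q$, it contains $\tp(y)$ and meets both. Since $A\cup B'$ is equivalent to $Y$, the vertex $v$ meets two tokens of $A\cup B'$. It therefore meets two tokens of $A'\cup B'$. By induction, $\varepsilon$ is blocked for $Y'$.
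\end{proof}

\subsection{Live classes}

A \emph{region} is a subtree $R$ of $T_{e^*}$, with a non-negative integer \emph{weight} on each edge leaving $R$ downwards. A weight stands for the number of tokens beyond that edge, and these tokens are counted when deciding whether a jump applies. We only consider situations with at most $n$ tokens in all.

A \emph{class} of $R$ is a maximal family of independent sets inside $R$ that is connected by moves with support in $R$. It is \emph{live} if every edge of $R$ is contained in a token of one of its sets, or in the support of a move between two of them. Let $\beta(R)$ be the number of segments and branch nodes that meet $R$.

\begin{lemma}\label{lem:count}
A region $R$ has $n^{O(\beta(R))}$ live classes.
\end{lemma}
\begin{proof}
In a live class, choose the set $X$ minimizing $\sum_{v\in X}2^{\operatorname{rank}(v)}$. By Lemma~\ref{lem:greedy}, $X\subseteq S_R$. At most one token contains any given branch node. So it suffices to describe the tokens inside each segment by $O(1)$ integers of size $O(n)$.

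Let a segment $e$ meet $R$ in a path $P$. Number the nodes of $P$ upwards, and let $t$ be the last one. Let $x_1,\dots,x_h$ be the tokens of $X$ contained in $P$, from bottom to top, and put $t_i=\tp(x_i)$. We call the token starting on $x_i$ \emph{token $i$}. The other tokens that do not start below $x_i$ are \emph{$i$-outer}.

While the top of token $i$ stays in $P$, the $i$-outer tokens and the supports of their moves avoid the subtree rooted at this top, and the remaining tokens stay in that subtree. The next claim adapts an argument used for interval graphs in~\cite{BB,BFHM}.

\begin{claim}\label{clm:low}
Along any moves from $X$, the top of token $i$ cannot go under $t_i$ before it has gone above $t$.
\end{claim}
\begin{proof}
Otherwise, stop the first time it goes under $t_i$. All the tokens that are not $i$-outer are now below $x_i$. Keep them in place, and undo the moves of the $i$-outer tokens. This is possible because their supports avoid the subtree rooted at $t_i$, and the number of tokens below a jumping token is unchanged. The resulting set contradicts the choice of $X$.
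\end{proof}

Let $c_i$ be the largest $c\in[t_i,t]$ such that the nodes of $(t_i,c]$ can all be vacated by moving only $i$-outer tokens. For $i\geq2$, let $K_i$ be the component of $x_i$ among the vertices contained in $(t_{i-1},c_i]$. Token $i$ can visit all of $K_i$. So by Claim~\ref{clm:low}, no vertex of $K_i$ is below $x_i$. An index $i$ with $2\leq i<h$ is a \emph{break} if no vertex of $K_i$ meets a vertex of $K_{i+1}$.

\begin{claim}\label{clm:room}
If $c_{i+1}<t$, then $c_i<c_{i+1}$, the number $c_i$ is determined by $x_i$, $x_{i+1}$ and $c_{i+1}$, and $i$ is not a break.
\end{claim}
\begin{proof}
Let $r$ be an index with $c_r<t$. Suppose that token $r$ makes a move whose support contains the node $c_r+1$, and consider the first such move. By Claim~\ref{clm:low}, the earlier moves of the $r$-outer tokens can be played alone from $X$. They vacate $(t_r,c_r+1]$, a contradiction. So token $r$ never jumps, and its top stays in $[t_r,c_r]$.

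For $r=i+1$ this gives $c_i<c_{i+1}$, so the same conclusion holds for all $r\leq i+1$. Hence token $r$ stays in $K_r$ for $2\leq r\leq i+1$. In particular, $c_i+1$ is the highest bottom node of a vertex of $K_{i+1}$, which proves the second assertion.

If $i$ were a break, the edge just above the nodes covered by $K_i$ would always lie between tokens $i$ and $i+1$. It would belong to no token and to no support, and the class would not be live.
\end{proof}

In particular, the sequence $(c_i)$ is non-decreasing.

\begin{claim}\label{clm:det}
If $2\leq i<h$ and $i$ is not a break, then $x_i$ is determined by $x_{i+1}$ and $c_{i+1}$.
\end{claim}
\begin{proof}
Consider the vertices $y\in S_R$, contained in $P$ and below $x_{i+1}$, such that the component of $x_{i+1}$ among the vertices contained in $(\tp(y),c_{i+1}]$ has no vertex below $x_{i+1}$. The vertex $x_i$ is one of them. We show that it is the lowest.

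Suppose that such a $y$ is below $x_i$. If all of $K_i$ lies above $\tp(y)$, then $K_i\cup K_{i+1}$ joins $x_{i+1}$ to $x_i$ inside $(\tp(y),c_{i+1}]$, a contradiction. So a vertex of $K_i$ contains $\tp(y)$, and $\tp(y)>t_{i-1}$. As $y$ and $x_{i-1}$ are distinct members of $S_R$, they are disjoint. Thus $y\in K_i$, although $y$ is below $x_i$. This is again a contradiction.
\end{proof}

Let $i_0$ be the first index $i\geq2$ with $c_i=t$, or $h+1$ if there is none. By Claims~\ref{clm:room} and~\ref{clm:det}, the tokens before $x_{i_0}$ are determined by $i_0$, $x_1$, $x_{i_0-1}$ and $c_{i_0-1}$. So we are done unless $i_0<h$.

In that case token $h$ can leave $P$ upwards. Hence $t$ is the highest node of $e$, and $e\neq e^*$, so jumps in $e$ are moves. For $i\geq i_0$, the set $K_i$ is a component of $H_{x_{i-1}}$, and $x_{i-1}\leadsto x_i$. Let $j_i-1$ be the number of tokens below $x_i$, weights included, and put $d_i=j_i-f(x_i)$, possibly $-\infty$. For $i\geq i_0$ we have three facts.
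\begin{itemize}
\item We have $d_i\geq d_{i-1}$, by Lemma~\ref{lem:anchor}.
\item If $i$ is a break, then $d_{i+1}\geq d_{i-1}+1$. Indeed $x_{i+1}\notin K_i$, so its component in $H_{x_{i-1}}$ lies above $x_i$ and equals $K_{i+1}$. Thus $x_{i-1}\leadsto x_{i+1}$, and Lemma~\ref{lem:anchor} applies.
\item If $d_{i-1}\geq2$ or $d_i\leq-2$, then $x_i$ is determined by $x_{i-1}$. Indeed~\eqref{eq:jump} holds, so by Claim~\ref{clm:low} no vertex of $H_{x_{i-1}}$ is below $x_i$. Hence $x_i$ is the next member of $S_R$ above $x_{i-1}$.
\end{itemize}
By the first fact, the indices not covered by the third form an interval, in whose interior $d_i\in\{-1,0,1\}$. By the second fact, this interval contains $O(1)$ breaks. We record its last index, its first index and its breaks, together with their tokens. Claim~\ref{clm:det} recovers the rest of the interval.
\end{proof}

\subsection{Computing the classes}

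In the next two lemmas we assume that $f$ is known on all segments strictly under $e^*$.

A \emph{cell} is a region with one of its live classes. A cell without tokens is a single node. The \emph{table} of a cell answers the following two questions, for every subtree $\sigma$ of $T$, vertex $p$ and integer $j$:
\begin{itemize}
\item Does some set of the class avoid $\sigma$?
\item Does some set have $p$ as its only token meeting $\sigma$, with $j-1$ tokens below $p$, weights included?
\end{itemize}

A \emph{decomposition} of an independent set $X$ in a region $R$ is a partition of $R$ into subtrees such that every token lies within one part, and the class of $X$ in each part is live. Here the parts receive their weights from $X$ and $R$. We specify a decomposition by its \emph{occupied} cells, those with at least one token. Its \emph{box} consists of all the sets obtained by choosing one set in each cell. From the tables of the cells we get the table of the box, and so we know which moves apply to some member of the box. We call these moves \emph{available}.

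The finest decomposition of $X$ consists of its tokens and of single nodes. If a move $\mu$ is available in $\cP$, then merging the parts that meet its support gives another decomposition $\cP\vee\mu$, whose box contains that of $\cP$. We need two observations.
\begin{enumerate}
\item[(a)] At most $\ell+1$ occupied parts are merged. Indeed, apart from that of the moving token, each of them contains an edge leaving the support, and at most $\ell$ edges leave a subtree.
\item[(b)] If $\cQ$ is a decomposition of $X$ strictly coarser than $\cP$, then some $\cP\vee\mu$ is strictly coarser than $\cP$ and refines $\cQ$. Otherwise, an edge joining two parts of $\cP$ inside a part of $\cQ$ would contradict liveness.
\end{enumerate}
In particular, the class of $X$ is live if and only if repeated merging, in any order, ends with $\{R\}$.

\begin{lemma}\label{lem:cells}
All cells and their tables can be computed in time $n^{O(\ell)}$.
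\end{lemma}
\begin{proof}
We treat the regions $R$ by increasing size. Classes with at most one token are computed directly, so consider sets with at least two tokens. A \emph{generator} is a decomposition other than $\{R\}$ that has at most $2\ell+1$ occupied cells, and whose box lies in a live class of $R$. Join two generators if one refines the other and its box is contained in the box of the other.

Any $O(\ell)$ disjoint subtrees have $O(\ell)$ boundary edges in total, and their values of $\beta$ sum to $O(\ell)$. So there are $n^{O(\ell)}$ candidate generators, by Lemma~\ref{lem:count}. By induction, we know the class of every generator of a smaller region. This lets us carry out merges, and hence recognize the generators. It also lets us decide which generators are joined.

We show that the components of this graph correspond to the live classes. Joined generators clearly belong to the same class. Let $X$ belong to a live class. Every decomposition $\cP\neq\{R\}$ of $X$ refines a generator: by~(a), the last decomposition before $\{R\}$ in a sequence of merges is one.

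We claim that all decompositions of $X$ that are generators and are refined by $\cP$ lie in one component. We argue by induction from coarse to fine, as in Newman's lemma~\cite{Newman}. The claim is clear if $\cP$ is itself a generator. Otherwise, let $\cQ_1,\cQ_2$ be two such generators, and let $\mu_1,\mu_2$ be moves given for them by~(b). As $\cP$ has at least $2\ell+2$ occupied cells, (a) shows that $\cP\vee\mu_1\vee\mu_2\neq\{R\}$. So this decomposition refines a generator $\cQ$. The induction hypothesis for $\cP\vee\mu_i$ puts $\cQ_i$ in the component of $\cQ$, which proves the claim.

Taking for $\cP$ the finest decomposition, we see that all generators whose box contains $X$ lie in one component. If a move $\mu$ takes $X$ to $X'$, then $\cP\vee\mu$ still has at least two occupied cells, and its box contains both sets. So $X$ and $X'$ give the same component. Finally, a live class is the union of the boxes of its generators, which yields its table.
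\end{proof}

A decomposition is \emph{closed} if no available move has a support meeting two parts. The classes of $T_{e^*}$, live or not, are exactly the boxes of its closed decompositions. An occupied cell is \emph{exposed} if it contains a branch node, or if it is among the two highest or the two lowest occupied cells contained in some segment.

\begin{lemma}\label{lem:closed}
For every $j$, one can list in time $n^{O(\ell)}$ all the families of exposed cells of closed decompositions of $T_{e^*}$ with $j$ tokens.
\end{lemma}
\begin{proof}
There are $n^{O(\ell)}$ candidate families, and we test each of them. The support of an available move cannot contain a whole occupied cell, other than that of the moving token. So if it contains a branch node, the only occupied cells it meets are exposed. Such moves can be checked from the family alone.

If the support lies inside a segment, availability depends only on the cell of the moving token and on the two neighboring occupied cells along the segment. So the missing cells can be sought separately in each segment, by dynamic programming over pairs of consecutive occupied cells. We check that their weights are consistent with the numbers of tokens, and that no three consecutive cells allow a move whose support meets two parts.
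\end{proof}

\begin{lemma}\label{lem:f}
The function $f$ can be computed in time $n^{O(\ell)}$.
\end{lemma}
\begin{proof}
We take the segments $e^*$ from the leaves upwards. Let $y$ be contained in $e^*$. We show that $f(y)$ is the least $j$ for which some closed decomposition with $j$ tokens has a cell that
\begin{itemize}
\item is contained in $e^*$ and misses its lowest node,
\item has a set containing $y$, with $j-1$ tokens below $y$, and
\item has no set avoiding the nodes $a\succeq\tp(y)$ of $e^*$.
\end{itemize}
Such a cell is exposed, so this can be tested by Lemmas~\ref{lem:cells} and~\ref{lem:closed}.

No jump takes place in such a cell, and the edge just under it is blocked by~\eqref{eq:two}. So the box contains an anchor for $y$ of size $j$.

Conversely, let $W$ be a minimum anchor for $y$, with blocked edge $\varepsilon^*$. It suffices to show that the class of $W$ contains only sets equivalent to $W$, since the cell of $y$ then has the three properties. If not, a jump joins a set $Z$ equivalent to $W$ to a set that is not. Let $\varepsilon,Y,Y'$ be given by Lemma~\ref{lem:jump}.

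The edge $\varepsilon^*$ is blocked for $Y\supseteq Z$. It is also blocked for $Y'$. Indeed, a vertex containing $\varepsilon^*$ either contains $\varepsilon$, or lies on the root side of $\varepsilon$, where $Y$ and $Y'$ behave identically. Above $\varepsilon^*$, the set $Y'$ has the same tokens as $Z$. Sliding them back to their vertices in $W$ gives an anchor for $y$ smaller than $W$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:connec}]
Compute $f$ by Lemma~\ref{lem:f}. Then apply Lemmas~\ref{lem:cells} and~\ref{lem:closed} with $e^*$ the segment of the root. For $j=1,\dots,k$, test whether some class of $T$ with $j$ tokens is not live, or is live but never puts a token on some vertex. In both cases its sets are stuck, and we answer NO by Lemma~\ref{lem:stuck}.

Otherwise, we show by induction on $j\leq k$ that the classes with $j$ tokens are the components of $TS_j(G)$, and hence that no set of size $j$ is stuck. If a jump joined two non-equivalent sets of size $j$, Lemma~\ref{lem:jump} would give a smaller non-empty set with a blocked edge. Some vertex contains this edge, so that set would be stuck, contrary to the induction hypothesis.

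Therefore $TS_k(G)$ is connected if and only if $T$ has exactly one live class with $k$ tokens. The total running time is $n^{O(\ell)}$.
\end{proof}

\end{document}
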